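\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Q}{\mathcal{Q}}

\title{The Infinite Lucchesi--Younger Conjecture\\ when infinite dibonds approach countably many ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Infinite Lucchesi--Younger Conjecture states that every weakly connected digraph has a family of disjoint finite dicuts, and a choice of one edge from each, such that the chosen edges meet all finite dicuts. We prove its stronger, nested form for locally finite digraphs in which only countably many ends are approached by infinite dibonds and no end is approached by infinitely many disjoint ones. We also reduce the nested conjecture for locally finite digraphs with countably many ends to the one-ended case. The full conjecture is not settled here. Our method adapts the strongly maximal colorings used by Aurichi and Real for unfriendly partitions.
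\end{abstract}

\section{Introduction}

Our digraphs are countable and loopless, and may have parallel edges. Connectivity and ends always refer to the underlying graph. For a vertex set $X$ of a connected digraph $D$, we write $E(X)$ for the set of edges with both endpoints in $X$, and $\delta(X)$ for the set of edges with exactly one. A nonempty cut $\delta(X)$ is a \textbf{dicut} if its edges all enter $X$ or all leave $X$, and a minimal dicut is a \textbf{dibond}. Two cuts are \textbf{nested} if a side of one is contained in a side of the other. An \textbf{optimal pair} $(F,\B)$ consists of a set $\B$ of disjoint finite dicuts and a set $F\subseteq\bigcup\B$ that has exactly one edge in each member of $\B$ and meets every finite dicut of $D$. The pair is \textbf{nested} if the members of $\B$ are pairwise nested.

The theorem of Lucchesi and Younger \cite{ly,lovasz}, in the form stated in \cite{gh}, says that \emph{every finite connected digraph has a nested optimal pair}. Heuer conjectured that every infinite connected digraph has an optimal pair. Gollin and Heuer \cite{gh} called this the \textbf{Infinite Lucchesi--Younger Conjecture}, conjectured the nested version as well, and reduced both to countable digraphs. Our main result is the following.

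\begin{thm}\label{main}
Let $D$ be a connected locally finite digraph. Suppose that only countably many ends of $D$ are approached by an infinite dibond, and that no end is approached by infinitely many disjoint infinite dibonds. Then $D$ has a nested optimal pair.
\end{thm}

Here an edge set \textbf{approaches} an end $\omega$ if, for every finite vertex set $U$, infinitely many of its edges lie in the component of $D-U$ to which $\omega$ belongs. The total number of ends in Theorem \ref{main} is not restricted, and the approached ends may be dense among them. The same proof gives a reduction.

\begin{thm}\label{reduction}
If every connected, locally finite, one-ended digraph has a nested optimal pair, then so does every connected locally finite digraph with countably many ends.
\end{thm}

The closest earlier work is \cite{gh}. There a nested optimal pair is found when a finite edge set meets all finite dicuts, when the number of disjoint (or of disjoint nested) finite dicuts is bounded, when every edge lies in only finitely many finite dibonds, when there is no infinite dibond, and when there is no ray. We know of no further cases in the literature. These conditions can all fail on a ladder. Take rails $a_0a_1\dots$ and $b_0b_1\dots$, direct each rung from $a_n$ to $b_n$, and direct each rail edge towards its endpoint of odd index. Then the rungs form an infinite dibond, the dibonds $\delta(\{b_{2m+1}\})$ are disjoint and nested, and $a_1b_1$ lies in every dibond $\delta(\{b_1,\dots,b_{2m+1}\})$.

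Call an end \textbf{narrow} if, for some $k$, every finite vertex set $U$ is separated from it by a connected subgraph that avoids $U$ and has at most $k$ edges. The end of a ladder is narrow, and so are both ends of the Cartesian product of a double ray with a finite connected graph.

\begin{corol}\label{narrow}
If a connected locally finite graph has countably many ends and all of them are narrow, then each of its orientations has a nested optimal pair.
\end{corol}

We fall short of the full conjecture in two respects. Theorem \ref{main} says nothing about an end approached by infinitely many disjoint infinite dibonds, as happens in some orientations of the grid. It also does not cover digraphs in which uncountably many ends are approached by infinite dibonds, although Corollary \ref{tame} covers some of them.

The method comes from the work of Aurichi and Real \cite{ar} on unfriendly partitions, which builds on \cite{amp,berger}. They use colorings that no finite change improves, and the fact that finitely many corrections restore this property after a finite perturbation. This lets them treat the parts of a graph that have finite neighborhoods separately and assemble them by transfinite recursion. We do the same with families of dicuts. Their recursion follows an ordinal rank. Our hierarchy of parts need not be well founded, so we first decide, by a transfinite stabilization, how each part will respond to perturbations.

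\section{Tools for Theorem \ref{main}}

Fix a connected digraph $D=(V,E)$, not necessarily locally finite. We assume that $D$ has a vertex $r$ of degree $1$. This is harmless, because adding a pendant edge creates just one new dibond, which is disjoint from and nested with all others. The \textbf{shore} of a cut is its side avoiding $r$. Thus cuts are pairwise nested exactly when their shores form a \textbf{laminar} family, that is, any two shores are disjoint or comparable. Both sides of a dibond are connected. Every dicut contains a dibond, and every finite dicut is a disjoint union of dibonds.

For $M\subseteq E$, an \textbf{$M$-packing} is a set of pairwise disjoint, pairwise nested finite dicuts contained in $M$. An \textbf{$M$-optimal pair} $(F,\B)$ consists of an $M$-packing $\B$ and a set $F\subseteq\bigcup\B$ that has exactly one edge in each member and meets every finite dicut contained in $M$. We call $M$ \textbf{soluble} if such a pair exists. Our goal is to show that $E$ is soluble.

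Contracting all edges outside $M$ produces a digraph whose dicuts are the dicuts of $D$ contained in $M$, with the same nestedness relation. So every finite $M$ is soluble, by the theorem of Lucchesi and Younger. In that case $\nu(M)$ denotes the largest number of disjoint dicuts in $M$. Some $M$-packing has this size, and some set of $\nu(M)$ edges meets all dicuts in $M$.

An $M$-packing is \textbf{strongly maximal} in $M$ if one cannot remove finitely many members and add a larger finite number of finite dicuts contained in $M$ so that the resulting dicuts are disjoint. They are not required to be nested. The members of a strongly maximal packing are dibonds, since any other member could be split.

\begin{lemma}\label{dual}
An $M$-packing $\B$ is strongly maximal in $M$ if and only if it belongs to an $M$-optimal pair.
\end{lemma}
\begin{proof}
Suppose that $(F,\B)$ is $M$-optimal. In any finite exchange, each added dicut contains an edge of $F$ lying in a removed member. So no more dicuts are added than removed.

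Conversely, let $\B$ be strongly maximal. We seek $F$ in the compact space $\prod_{B\in\B}B$. Meeting a given finite dicut is a closed condition, so it suffices to meet finitely many finite dicuts $C_1,\dots,C_m\subseteq M$. Let $\R$ be the finite set of members of $\B$ meeting some $C_i$, and put $W=\bigcup_i C_i\cup\bigcup\R$. The other members of $\B$ avoid $W$, so $\nu(W)=|\R|$. Hence some $|\R|$ edges meet all dicuts in $W$, and they consist of one edge from each member of $\R$.
\end{proof}

To keep packings nested while correcting them, we work inside \textbf{windows}, meaning finite connected subgraphs that contain $r$. Given an $M$-packing $\B$ of dibonds and a window $L$, put
\[
\R(L)=\{B\in\B: B\cap E(L)\neq\emptyset\},\qquad N(L)=(M\cap E(L))\cup\bigcup\R(L).
\]
Both sets are finite and grow with $L$, and every finite subset of $M$ lies in some $N(L)$.

\begin{lemma}\label{window}
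The shore $S$ of a member of $\B\setminus\R(L)$ contains no vertex of $L$ and no endpoint of an edge of $N(L)$. In particular, $S$ lies on one side of every cut contained in $N(L)$.
\end{lemma}
\begin{proof}
The connected graph $L$ contains $r$ and has no edge in $\delta(S)$, so it avoids $S$. Let $S'$ be the shore of a member of $\R(L)$. It meets $L$, so by laminarity $S$ is contained in $S'$ or disjoint from it. An edge of $\delta(S')$ with an endpoint in $S$ would therefore lie in $\delta(S)$, which is impossible. The last assertion follows because $S$ is connected.
\end{proof}

The next lemma is our version of the almost strongly maximal colorings of \cite{ar}.

\begin{lemma}\label{almost}
Let $\B$ be an $M$-packing of dibonds. Suppose that $F$ meets every finite dicut contained in $M$, has exactly one edge in each member of $\B$, and has only finitely many other edges. Then $M$ is soluble.
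\end{lemma}
\begin{proof}
For every window $L$, the integer $g(L)=\nu(N(L))-|\R(L)|$ is at most $|F\setminus\bigcup\B|$. Choose $L$ maximizing $g(L)$, and replace $\R(L)$ by an $N(L)$-packing of size $\nu(N(L))$. By Lemma \ref{window}, the result is an $M$-packing. A finite improvement of it would take place inside $N(L')$ for some $L'\supseteq L$, giving $g(L')>g(L)$. So it is strongly maximal, and Lemma \ref{dual} applies.
\end{proof}

Call a dibond \textbf{long} if it is infinite and each of its edges lies in infinitely many finite dibonds. These are the dibonds that obstruct a compactness argument of the kind used in \cite{gh}.

\begin{lemma}\label{limit}
For each $i\in\mathbb N$, let $(F_i,\B_i)$ be an $M_i$-optimal pair. Then there are an edge set $F$ and dicuts $B(e)$, for $e\in F$, with the following properties.
\begin{enumerate}
\item[(a)] $F$ meets every finite dicut that is contained in $M_i$ for all large $i$.
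\item[(b)] The dicuts $B(e)$ are pairwise disjoint and nested, and $B(e)\cap F=\{e\}$.
\item[(c)] If $f\in B(e)$, then for infinitely many $i$ some member of $\B_i$ contains both $e$ and $f$.
\item[(d)] Each $B(e)$ is a finite dibond or contains a long dibond.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a nonprincipal ultrafilter on $\mathbb N$, and say ``for most $i$'' to mean on one of its members. Let $F$ consist of the edges lying in $F_i$ for most $i$. For $e\in F$ and such $i$, let $B_i(e)$ be the member of $\B_i$ containing $e$. Let $S(e)$ consist of the vertices lying in the shore of $B_i(e)$ for most $i$, and put $B(e)=\delta(S(e))$. Then $B(e)$ is a dicut, and it consists of the edges lying in $B_i(e)$ for most $i$. Properties (a), (b) and (c) follow directly.

If $B(e)$ contains a finite dibond $C$, then $C\subseteq B_i(e)$ for most $i$. Since $B_i(e)$ is a dibond, $B_i(e)=C$ for most $i$, and so $B(e)=C$. Otherwise $B(e)$ contains an infinite dibond. Each edge of that dibond lies in $B_i(e)$ for most $i$. These $B_i(e)$ take infinitely many values, since $B(e)$ is infinite. So the dibond is long.
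\end{proof}

\begin{corol}\label{few}
If $M$ does not contain infinitely many disjoint long dibonds, then $M$ is soluble.
\end{corol}
\begin{proof}
Apply Lemma \ref{limit} to an increasing sequence of finite sets with union $M$. All but finitely many of the dicuts $B(e)$ are finite dibonds. These dibonds and $F$ satisfy the hypothesis of Lemma \ref{almost}.
\end{proof}

We now describe how a part of $D$ with finite boundary interacts with the rest. A \textbf{piece} is a nonempty connected set $H\subseteq V\setminus\{r\}$ with $\delta(H)$ finite. Let $T$ be the set of vertices of $H$ incident with $\delta(H)$. Let $k$ be the number of edges of a fixed finite connected subgraph of $D[H]$ containing $T$. Because both sides of a dibond are connected, its shore $S$ is of one of three kinds:
\begin{itemize}
\item \textbf{crossing}, if $\emptyset\neq S\cap T\neq T$;
\item \textbf{inner}, if $S\subseteq H\setminus T$;
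\item \textbf{outer}, if $S\supseteq H$ or $S\cap H=\emptyset$.
\end{itemize}
The outer dibonds are those avoiding $E(H)$. Every crossing dibond meets the fixed subgraph, so a packing has at most $k$ crossing members.

A \textbf{pattern} $P$ is a sequence of $m\le k$ nonempty proper subsets $P_1,\dots,P_m$ of $T$, each marked ``entering'' or ``leaving''. There are finitely many patterns, including the empty pattern $\emptyset$. Let $N\subseteq E(H)$ be finite. A \textbf{realization} of $P$ in $N$ of \textbf{size} $\ell$ is a laminar family of nonempty sets $S_1,\dots,S_{m+\ell}\subseteq H$ such that:
\begin{enumerate}
\item[(R1)] $S_i\cap T=P_i$ for $i\le m$, and $S_i\cap T=\emptyset$ for $i>m$;
\item[(R2)] the sets $\delta(S_i)\cap E(H)$ are pairwise disjoint subsets of $N$, and the edges of each all enter $S_i$ or all leave $S_i$, in agreement with the mark when $i\le m$;
\item[(R3)] $S_j\subseteq S_i$ whenever $i<j\le m$ and $P_j\subseteq P_i$.
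\end{enumerate}
Let $v_N(P)$ be the largest size of a realization of $P$ in $N$, or $-\infty$ if there is none. Discarding $S_1,\dots,S_m$ shows that $v_N(P)\le v_N(\emptyset)$. The \textbf{type} of $N$ is the function
\[
P\longmapsto \max\{v_N(P)-v_N(\emptyset),\,-k-1\}.
\]
Its values are integers between $-k-1$ and $0$, so \emph{each piece has only finitely many types}.

Let $\B$ be a packing of dibonds whose edges in $E(H)$ all lie in $N$. List its crossing shores so that no shore comes before a proper superset. Their intersections with $T$ form a pattern, the \textbf{pattern of $\B$}. Their intersections with $H$, followed by the inner shores, form a realization of it in $N$.

\begin{lemma}\label{swap}
Let $P$ be the pattern of $\B$, and let $(S'_i)$ be any realization of $P$ in a finite set $N'\subseteq E(H)$. Replace the part in $H$ of the $i$-th crossing shore by $S'_i$, for $i\le m$, and replace the inner shores by the sets $S'_i$ with $i>m$. The result is a packing. Its outer members are unchanged, and each crossing member keeps its edges outside $E(H)$.

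Moreover, if $\B$ is strongly maximal in a set $M$ with $M\cap E(H)=N$, then its own realization has size $v_N(P)$, and $v_N(P)\ge v_N(\emptyset)-k$.
\end{lemma}
\begin{proof}
By (R1), edges outside $E(H)$ are unaffected. So by (R2) we obtain disjoint finite dicuts, and only laminarity needs checking.

For $i<j\le m$, either the $j$-th crossing shore was contained in the $i$-th, or the two were disjoint. In the first case $P_j\subseteq P_i$, and (R3) preserves the inclusion. In the second case $P_i$ and $P_j$ are disjoint and nonempty, so laminarity of $(S'_i)$ makes $S'_i$ and $S'_j$ disjoint. An outer shore containing $H$ contains all crossing and inner shores, before and after the change. An outer shore avoiding $H$ keeps its relation to each crossing shore and avoids the inner ones. All remaining pairs are covered by laminarity of $(S'_i)$.

For the last assertion, a larger realization of $P$ in $N$ would improve $\B$. If $v_N(P)<v_N(\emptyset)-k$, we could instead improve $\B$ by deleting its crossing and inner members and adding a largest realization of $\emptyset$.
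\end{proof}

An infinite soluble subset of $E(H)$ behaves like a finite one, in the following sense.

\begin{lemma}\label{rep}
Let $M\subseteq E(H)$ be soluble, and define $\R(\cdot)$ and $N(\cdot)$ from a packing that is strongly maximal in $M$. There is a window $L$ containing $T$ such that, for every window $L'\supseteq L$ and every pattern $P$,
\begin{equation}\label{stable}
v_{N(L')}(P)=v_{N(L)}(P)+|\R(L')\setminus\R(L)|.
\end{equation}
\end{lemma}
\begin{proof}
For windows $L$ containing $T$, put $u_L(P)=v_{N(L)}(P)-|\R(L)|$. Strong maximality gives $u_L(P)\le0$. Let $L\subseteq L'$. By Lemma \ref{window}, the members of $\R(L')\setminus\R(L)$ are inner, and their shores can be added to any realization in $N(L)$. Hence $u_L(P)\le u_{L'}(P)$. There are finitely many patterns and any two windows lie in a third, so one window maximizes all the numbers $u_L(P)$ simultaneously.
\end{proof}

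We call such a set $N(L)$ a \textbf{representative} of $M$. The next lemma is the step that will be iterated in Section \ref{proof}.

\begin{lemma}\label{expand}
Let $\B_0$ be strongly maximal in $M_0$, where $N_0=M_0\cap E(H)$ is finite. Let $M\subseteq E(H)$ be soluble, with a representative of the same type as $N_0$. Then there is a packing $\B_1$ that is strongly maximal in $(M_0\setminus N_0)\cup M$ and has the following property. Every $B\in\B_0$ with an edge outside $E(H)$ has a \textbf{successor} $B'\in\B_1$ such that $B'\setminus E(H)=B\setminus E(H)$, and $B'=B$ if $B$ avoids $E(H)$.
\end{lemma}
\begin{proof}
Let $N=N(L)$ be the representative, defined from the packing $\B$, and put $d=v_N(\emptyset)-v_{N_0}(\emptyset)$. Since $N$ and $N_0$ have the same type,
\begin{equation}\label{offset}
v_N(P)=v_{N_0}(P)+d\quad\text{if}\quad v_N(P)\ge v_N(\emptyset)-k\ \text{ or }\ v_{N_0}(P)\ge v_{N_0}(\emptyset)-k .
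\end{equation}
By Lemma \ref{swap}, this applies to the pattern of $\B_0$. Replace the realization of $\B_0$ by a largest realization of that pattern in $N$, which adds $d$ members, and call the result $\B_0'$. Put $\B_1=\B_0'\cup(\B\setminus\R(L))$. By Lemma \ref{window}, the shores of the members of $\B\setminus\R(L)$ are connected subsets of $H\setminus T$ that are incident with no edge of $N$. So $\B_1$ is a packing, and it contains the required successors.

Suppose that $\B_1$ has a finite improvement. Let $Z$ be the finite set of edges of the removed and added dicuts. Choose a window $L'\supseteq L$ such that $N'=N(L')$ contains $Z\cap E(H)$, and put $c=|\R(L')\setminus\R(L)|$. Let $W$ be the union of $N'$, $Z$ and all members of $\B_0'$ that meet $N\cup Z$. Then $W$ is finite, $W\cap E(H)=N'$, and every member of $\B_1$ is contained in $W$ or disjoint from it. If $\Q_1$ is the set of members contained in $W$, the improvement shows that $\nu(W)>|\Q_1|$.

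Put $W_0=(W\setminus E(H))\cup N_0\subseteq M_0$, and let $\Q_0$ be the set of members of $\B_0$ contained in $W_0$. It consists of all crossing and inner members of $\B_0$, together with the outer members lying in $\Q_1$. Hence $|\Q_1|=|\Q_0|+d+c$, and all other members of $\B_0$ avoid $W_0$.

Now take a $W$-packing of size $\nu(W)$. It is strongly maximal in $W$. By Lemma \ref{swap}, its pattern $P$ satisfies $v_{N'}(P)\ge v_{N'}(\emptyset)-k$, and its realization has size $v_{N'}(P)$. Equations \eqref{stable} and \eqref{offset} give $v_{N'}(P)=v_{N_0}(P)+d+c$. Replacing its realization by a largest one in $N_0$, we obtain
\[
\nu(W_0)\ge\nu(W)-d-c>|\Q_0|.
\]
This contradicts the strong maximality of $\B_0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We prove a statement about arbitrary countable digraphs, from which the results of the introduction follow. The sets $X\subseteq V$ with $\delta(X)$ finite form a countable Boolean algebra $\mathcal A$. Let $\Omega$ be its space of ultrafilters, with basic clopen sets $\widehat X=\{\omega\in\Omega:X\in\omega\}$. An edge set $B$ \textbf{approaches} $\omega\in\Omega$ if $B\cap E(X)$ is infinite for every $X\in\omega$.

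Every infinite edge set $B$ approaches some point. Indeed, the sets $X\in\mathcal A$ with $B\cap E(X)$ finite form a proper ideal, and any ultrafilter avoiding this ideal will do. If $D$ is locally finite, the points of $\Omega$ are the vertices and the ends, no vertex is approached, and we recover the definition given in the introduction.

Let $K\subseteq\Omega$ be closed, let $H$ be a piece, and let $\mathcal H$ be a family of disjoint pieces contained in $H$ with $\bigcup_{J\in\mathcal H}\widehat J=\widehat H\setminus K$. A \textbf{$K$-reduction} is an edge set of the form
\begin{equation}\label{red}
\Bigl(E(H)\setminus\bigcup_{J\in\mathcal H}E(J)\Bigr)\cup\bigcup_{J\in\mathcal H}N_J,
\end{equation}
for such $H$ and $\mathcal H$, where each $N_J\subseteq E(J)$ is finite. Every point approached by a subset of a $K$-reduction lies in $K$.

\begin{thm}\label{technical}
Let $K_0,K_1,\dots$ be closed subsets of $\Omega$. Suppose that every long dibond approaches a point of some $K_n$, and that every $K_n$-reduction is soluble, for every $n$. Then $D$ has a nested optimal pair.
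\end{thm}

Call a closed set $K$ \textbf{tame} if there is no infinite family of disjoint long dibonds that each approach a point of $K$. By Corollary \ref{few}, all reductions of a tame set are soluble. So Theorem \ref{technical} has the following consequence.

\begin{corol}\label{tame}
Suppose that there are countably many tame closed sets such that every long dibond approaches a point of one of them. Then $D$ has a nested optimal pair.
\end{corol}

Theorem \ref{main} is the case in which these sets are single ends. Taking the one set $\Omega$ covers every countable digraph that does not have infinitely many disjoint infinite dibonds, whatever its ends. If no edge lies in infinitely many finite dibonds, or if no dibond is infinite, then there are no long dibonds at all. So Corollary \ref{tame} contains these two cases of \cite{gh} for countable digraphs.

\begin{proof}[Proof of Theorem \ref{reduction} from Theorem \ref{technical}]
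Let the sets $K_n$ be the singletons of the ends, and let $M$ be an $\{\omega\}$-reduction. Contract all edges outside $M$. Each resulting vertex lies within the union of $V\setminus H$ and finitely many members of $\mathcal H$, so it has finite degree. For each finite cut, compactness shows that the side avoiding $\omega$ meets $H$ in a set covered by finitely many members of $\mathcal H$. That side therefore contains only finitely many edges of $M$. So the contracted digraph is locally finite and has at most one end. Hence $M$ is soluble, and Theorem \ref{technical} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{narrow} from Theorem \ref{main}]
Let $\omega$ be narrow with constant $k$, and suppose that $k+1$ disjoint dibonds approach it. Let $U$ consist of the endpoints of one edge from each, and let $L$ be a subgraph separating $U$ from $\omega$ as in the definition. One of the dibonds avoids $E(L)$. One of its two connected sides then avoids $L$, and so lies in a single component of $D-V(L)$. But this side meets both $U$ and the component containing $\omega$, a contradiction.
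\end{proof}

For the rest of the section, fix $K_0,K_1,\dots$ as in Theorem \ref{technical}, and enumerate $\mathcal A$ as $X_0,X_1,\dots$. We first build a rooted tree of pieces. Its root, on level $0$, is $V\setminus\{r\}$. For a piece $H$ on level $n$, list the sets $Y\in\mathcal A$ with $Y\subseteq H$ and $\widehat Y\cap K_n=\emptyset$. Their clopen sets cover $\widehat H\setminus K_n$, because $K_n$ is closed. Subtract from each the earlier ones, split it along $X_n$, and split the results into their finitely many components. The pieces so obtained are the \textbf{children} of $H$. A set occurring on several levels is regarded as several different nodes.

The tree is countable, and the pieces on any one level are disjoint. A piece on a level greater than $n$ contains no edge of $\delta(X_n)$, and its clopen set avoids $K_n$. Consequently:
\begin{itemize}
\item[(P1)] an edge of a finite cut lies in $E(H)$ for only finitely many nodes $H$;
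\item[(P2)] a point of $\bigcup_nK_n$ lies in $\widehat H$ for only finitely many nodes $H$.
\end{itemize}

For each node $H$, let $\Lambda(H)$ be the finite nonempty set of types of finite subsets of $E(H)$. For each $\tau\in\Lambda(H)$, fix a finite set $N(H,\tau)\subseteq E(H)$ of type $\tau$. Suppose that $H$ is on level $n$ and that a type $\tau_J\in\Lambda(J)$ is given for each child $J$. Then \eqref{red}, with $N_J=N(J,\tau_J)$, defines a $K_n$-reduction, which is soluble by hypothesis. Fix a representative of it, and let $\varphi_H((\tau_J)_J)\in\Lambda(H)$ be the type of that representative.

We need the types of all nodes to agree with one another. A piece may have infinitely many children and $\varphi_H$ need not be continuous, so compactness is not available. Nor can we use induction, since the tree may have infinite branches.

\begin{lemma}\label{labels}
There are types $\tau_H\in\Lambda(H)$, one for each node, such that $\tau_H=\varphi_H((\tau_J)_J)$ for every node $H$, where $J$ ranges over the children of $H$.
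\end{lemma}
\begin{proof}
Define sets $\Lambda^\alpha(H)$ for all nodes simultaneously, by
\[
\Lambda^0(H)=\Lambda(H),\qquad \Lambda^{\alpha+1}(H)=\varphi_H\Bigl[\prod_J\Lambda^\alpha(J)\Bigr],\qquad \Lambda^\lambda(H)=\bigcap_{\alpha<\lambda}\Lambda^\alpha(H),
\]
where $\lambda$ is a limit ordinal. The successor operation preserves inclusions, so by induction these sets decrease with $\alpha$. They are all nonempty. At successor steps this is clear, and at limit steps we intersect a decreasing chain of finite nonempty sets. Hence there is an $\alpha$ with $\Lambda^{\alpha+1}(H)=\Lambda^\alpha(H)$ for all $H$.

Give the root any type in its set $\Lambda^\alpha$. Whenever $\tau_H\in\Lambda^\alpha(H)=\Lambda^{\alpha+1}(H)$ has been chosen, choose types $\tau_J\in\Lambda^\alpha(J)$ for the children with $\varphi_H((\tau_J)_J)=\tau_H$.
\end{proof}

Fix such types. Write $N_H=N(H,\tau_H)$, and let $M_H$ be the reduction \eqref{red} formed from the sets $N_J$ of the children of $H$. Then $M_H$ has a representative of the same type as $N_H$.

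Enumerate the nodes as $H_0,H_1,\dots$, with each node after its parent. Let $M_0$ consist of $N_{H_0}$ and the edge at $r$, and put
\[
M_{i+1}=(M_i\setminus N_{H_i})\cup M_{H_i}.
\]
We say that $H_i$ is \textbf{expanded} at step $i$. If the tree is finite, we let all our sequences be constant after its last node. Note that $M_i\cap E(H_i)=N_{H_i}$. This became true when the parent of $H_i$ was expanded, and every piece expanded since then is disjoint from $H_i$.

Let $\B_0$ be an $M_0$-packing of size $\nu(M_0)$. Using Lemma \ref{expand} repeatedly, obtain from $\B_i$ a packing $\B_{i+1}$ that is strongly maximal in $M_{i+1}$. By Lemma \ref{dual}, each $\B_i$ belongs to an $M_i$-optimal pair. Let $F$ and $(B(e))_{e\in F}$ be given by Lemma \ref{limit} for these pairs.

By (P1), an edge $f$ of a finite dicut lies inside only finitely many nodes. Once the last of them has been expanded, $f$ belongs to $M_i$ and is never removed. So every finite dicut of $D$ is contained in $M_i$ for all large $i$, and by Lemma \ref{limit}(a) it meets $F$. In view of Lemma \ref{limit}(b), the following proposition shows that $(F,\{B(e):e\in F\})$ is a nested optimal pair. It thus completes the proof of Theorem \ref{technical}.

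\begin{prop}
Every $B(e)$ is finite.
\end{prop}
\begin{proof}
Suppose not. By Lemma \ref{limit}(d), $B(e)$ contains a long dibond $B$. By hypothesis, $B$ approaches a point $\omega$ of some $K_n$. By Lemma \ref{limit}(c), the edge $e$ lies in a member of $\B_i$ for infinitely many $i$. Using (P1) and (P2), choose such an index $j$ so large that every node $H$ with $e\in E(H)$ or $\omega\in\widehat H$ has been expanded before step $j$. Let $C_j$ be the member of $\B_j$ containing $e$. No piece expanded from then on has $e$ inside it. So $C_j$ has consecutive successors $C_{j+1},C_{j+2},\dots$, and $C_i$ is the member of $\B_i$ containing $e$.

Call a node \emph{current} if its parent has been expanded before step $j$ but the node itself has not. The current pieces are disjoint, and every piece expanded later is contained in one of them. Since $C_j$ is finite, it has edges inside only finitely many current pieces, say $J_1,\dots,J_m$. A member changes only inside the piece being expanded, and only if it already has an edge there. By induction,
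\[
C_i\subseteq C_j\cup E(J_1)\cup\dots\cup E(J_m)\qquad\text{for all } i\ge j.
\]
By Lemma \ref{limit}(c), $B$ is contained in the same set.

By the choice of $j$, none of $J_1,\dots,J_m$ belongs to $\omega$. So $X=V\setminus(J_1\cup\dots\cup J_m)$ belongs to $\omega$. But $B\cap E(X)\subseteq C_j$ is finite, which contradicts the assumption that $B$ approaches $\omega$.
\end{proof}

\section{Acknowledgments}

Besides \cite{ar,gh}, the proof borrows from three sources. The bounded-gain argument of Lemma \ref{almost} goes back to Aharoni, Milner and Prikry \cite{amp}. Replacing a part with a small boundary by another part of the same normalized type is the ``finite integer index'' technique of kernelization \cite{meta}. Lemma \ref{labels} is a finite-valued form of the known fact that reference structures shaped like trees support no paradox; see \cite{rrm}.

\end{document}
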